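\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\cC}{\mathcal C}
\newcommand{\x}[1]{^{[#1]}}
\newcommand{\lk}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Weak del Pezzo surfaces with big tangent bundle:\\ an approach via fat points.%
\thanks{{\it 2020 Mathematics Subject Classification}. Primary 14J26, 14J60; Secondary 14C20, 14E07.
{\it Key words and phrases}. Big tangent bundle, weak del Pezzo surface, fat points, Cremona transformation.}}
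\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which weak del Pezzo surfaces have big tangent bundle,
answering a question of Kim, Kim and Lee and settling all the cases they
left open. In degree 3 the tangent bundle is big for exactly seven
surfaces, in degree 2 it is big only for the surface of type $E_7$, and in
degree 1 it is never big. This completes the classification of smooth
complex projective surfaces with nef anticanonical divisor and big tangent
bundle. Most of the critical surfaces carry a $\Gm$-action. For these we
convert symmetric tensors into plane curves with fat points on three
concurrent lines, and we study the resulting linear systems by quadratic
transformations. An appendix lists the transformations used.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth projective surface over $\CC$ with tangent bundle
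$T_S$. The symmetric tensors on $S$ form a graded ring
$$R(S)=\bigoplus_{m\ge0}H^0(S,\Sym^mT_S),$$
which is the ring of regular functions on the total space $T^*S$ of the
cotangent bundle. One calls $T_S$ {\it big\/} if the tautological line
bundle on the projective bundle $\PP(T_S)$ of rank one quotients is big.
Since $R(S)$ is the section ring of this line bundle, $T_S$ is big if and
only if $R(S)$ has transcendence degree 4.

\subsection{The Classification Problem}

Recall that $S$ is a {\it weak del Pezzo surface\/} if $-K_S$ is nef and
big. Its {\it degree\/} is $d=K_S^2$, and its {\it type\/} is the Dynkin
diagram formed by its $(-2)$-curves. The number $N(S)$ of these curves is at
most $9-d$.

When $N(S)=0$, the bundle $T_S$ is big exactly for $d\ge5$ \cite{HLS}.
Surfaces with $(-2)$-curves can have many more tensors, and the degree no
longer decides the matter. Kim, Kim and Lee \cite{KKL} found the answer for
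$d=4$ and part of it for $d\le3$. They left open the cases with $d\le3$ and
$N(S)=8-d$, and those with $d\le2$ and $N(S)=9-d$; the latter are posed as a
question in their introduction. We settle all of them.

\begin{thm}\label{main}
Let $S$ be a weak del Pezzo surface of degree $d\le3$. Then $T_S$ is big if
and only if either
\begin{description}
\item[(a)] $d=3$ and the type of $S$ is one of
$$2A_2+A_1,\quad A_3+2A_1,\quad A_4+A_1,\quad D_5,\quad 3A_2,\quad A_5+A_1,\quad E_6;$$
\item[(b)] or $d=2$ and $S$ has type $E_7$.
\end{description}
\end{thm}

The list in (a) consists of all types with $N(S)\ge5$ except $A_5$. Thus
even $d$ and $N(S)$ together do not determine whether $T_S$ is big.
Combining the theorem with earlier results gives:

\begin{cor}\label{nefcor}
Let $S$ be a smooth projective surface with $-K_S$ nef. Then $T_S$ is big if
and only if $S$ is a weak del Pezzo surface and one of the following holds:
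\begin{description}
\item[(a)] $d\ge5$;
\item[(b)] $d=4$ and the type of $S$ is none of $\emptyset$, $A_1$, $A_2$,
$2A_1$ with eight $(-1)$-curves, or $A_3$ with four $(-1)$-curves;
\item[(c)] $S$ is one of the eight surfaces of Theorem \ref{main}.
\end{description}
\end{cor}

\subsection{The Connection with Fat Points}

A vector field on $S$ is a function $\mu$ on $T^*S$. If it generates an
action of a one-dimensional group, then the quotient of $\mu^{-1}(1)$ by the
group is, birationally, a surface. For the $\Gm$-actions we meet, this
surface is a plane containing three distinguished concurrent lines. A tensor
becomes a plane curve, and its regularity along a special orbit becomes a
multiplicity condition at a point of one of the lines.

After a normalization, the multiplicity required at each point is equal to
the coordinate of that point on its line. A quadratic transformation
centered at one point of each line changes coordinates and multiplicities by
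the same rule. So the question reduces to a short computation with three
lists of rational numbers. Two further surfaces, of types $A_5$ and $A_7$,
are handled using an action of $\Ga$.

\subsection{How the Paper is Organized}

Section \ref{background} collects the results we quote and proves two lemmas
about points on three concurrent lines. Section \ref{results} relates these
to symmetric tensors, treats the two surfaces with a $\Ga$-action, and
proves Theorem \ref{main} and Corollary \ref{nefcor}. The appendix gives
each quadratic transformation, so that every computation can be checked by
hand.

\subsection{What was Already Known}

Hsiao \cite{Hs} proved that smooth projective toric varieties have big
tangent bundle. Mallory \cite{Ma} showed that del Pezzo surfaces of degree
at most 4 do not, and H\"oring, Liu and Shao \cite{HLS} completed the del
Pezzo case. J.-S.~Kim \cite{Ki} showed that a projective bundle $\PP(V)$
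over a curve of positive genus has big tangent bundle exactly when $V$ is
unstable, and H.~Kim and J.-S.~Kim \cite{KK} have recently studied blow ups
of ruled surfaces. The work closest to ours is \cite{KKL}, whose results are
recalled in Theorem \ref{kkl}. Its main tool, as in \cite{HLS}, is the
divisor on $\PP(T_S)$ attached to a fibration of $S$.

Several of our ingredients have their own history. Liu \cite{Li} used moment
maps to prove bigness for various quasi-homogeneous varieties. The
description of a $\Gm$-surface by the weights of its special orbits goes
back to Orlik and Wagreich \cite{OW}. Simplifying a plane linear system by
repeated quadratic transformations is classical; see Nagata \cite{Na} and,
for points on a cubic, Harbourne \cite{Ha}. Blow ups of the plane along
three concurrent lines, with the Weyl group acting on the coordinates of the
points, are familiar from the theory of Painlev\'e equations \cite{Sa,Bo}.
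The curves used in Proposition \ref{additive} also occur in that theory, as
spectral curves of degenerate Painlev\'e III equations.

\section{Background}\label{background}

\subsection{Preliminaries}

We begin with two standard ways of passing from one surface to another; see
also \cite[Section 2]{KKL}.

\begin{lem}\label{transfer}
Let $S$ be a smooth projective surface and let $S_p$ denote its blow up at a
point $p$. Assume that $T_{S_p}$ is big.
\begin{description}
\item[(a)] The bundle $T_S$ is big.
\item[(b)] If $\Gm$ acts on $S$ and $p_0=\lim_{\lambda\to0}\lambda\cdot p$,
then $T_{S_{p_0}}$ is big.
\end{description}
\end{lem}

\begin{proof}
A tensor on $S\setminus\{p\}$ extends to $S$, so $R(S_p)\subset R(S)$. This
gives (a). For (b), blow up $S\times\mathbf A^1$ along the section extending
$\lambda\mapsto\lambda\cdot p$. The result is a smooth family whose central
fiber is $S_{p_0}$ and whose other fibers are all isomorphic to $S_p$. By
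semicontinuity, $\dim R(S_{p_0})_m\ge\dim R(S_p)_m$ for every $m$.
\end{proof}

The following is contained in Theorems 1.2 and 1.3 of \cite{KKL} and the
remark preceding them.

\begin{thm}[Kim, Kim and Lee]\label{kkl}
Let $S$ be a weak del Pezzo surface of degree $d$.
\begin{description}
\item[(a)] If $d\ge4$, then $T_S$ is big exactly in cases (a) and (b) of
Corollary \ref{nefcor}.
\item[(b)] If $d\le3$ and $N(S)\le7-d$, then $T_S$ is not big.
\item[(c)] If $d=3$ and $N(S)=6$, then $T_S$ is big.
\end{description}
\end{thm}

We also need some of the classification of weak del Pezzo surfaces. For (a)
below see \cite{BW,Sk}; for (b) see \cite{Ye,CP}; for (c) see
\cite[Chapter 8]{Do}; and for (d) see \cite{Dy}.

\begin{lem}\label{facts}
Let $S$ be a weak del Pezzo surface of degree $d$.
\begin{description}
\item[(a)] If $d=3$ and $N(S)\ge5$, then the type of $S$ is $A_5$ or one of
the seven types in Theorem \ref{main}(a), and it determines $S$ up to
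isomorphism.
\item[(b)] If $d=2$ and $N(S)=7$, then the type of $S$ is $E_7$, $A_7$,
$D_6+A_1$, $A_5+A_2$, $D_4+3A_1$ or $2A_3+A_1$, and it determines $S$ up to
isomorphism.
\item[(c)] If $d=2$, then $S$ is the minimal resolution of a double plane
branched along a reduced quartic with simple singularities. A class $e$ with
$e^2=e\cdot K_S=-1$ which is nonnegative on every $(-2)$-curve is the class
of a $(-1)$-curve.
\item[(d)] Up to its Weyl group, the root system $E_7$ has just one
subsystem of each of the types $A_6$, $D_6$ and $E_6$.
\end{description}
\end{lem}

Contracting a $(-1)$-curve $e$ on a weak del Pezzo surface gives a weak del
Pezzo surface of degree one more. The image of $e$ lies on no $(-2)$-curve,
so the $(-2)$-curves of the new surface are the images of those disjoint
from $e$.

\subsection{Points on Three Concurrent Lines}

\begin{defn}
A {\it configuration\/} $\cC=(\kappa\mid M_1\mid M_2\mid M_3)$ consists of:
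\begin{itemize}
\item three distinct lines $L_1,L_2,L_3$ through a point $O$ of a projective
plane $\Pi$;
\item an affine coordinate on each $L_i\setminus\{O\}$ and a rational number
$\kappa$, such that every line not through $O$ meets the $L_i$ in points
whose coordinates have sum $\kappa$;
\item three nonempty finite multisets $M_1,M_2,M_3$ of rational numbers.
\end{itemize}
\end{defn}

We write $\sigma\x m$ for an entry $\sigma$ repeated $m$ times. Let
$Y=Y(\cC)$ be the following blow up of $\Pi$. If $\sigma$ occurs $m$ times
in $M_i$, we blow up the point of $L_i$ with coordinate $\sigma$, and then
$m-1$ more times the point over it on the proper transform of $L_i$. Thus
each entry $\sigma$ of $M_i$, counted with repetition, has an exceptional
class $E_{i,\sigma}$ on $Y$, by which we mean the total transform. Let $H$
be the pullback of the class of a line, and put
$$B_i=H-\sum_{\sigma\in M_i}E_{i,\sigma},\qquad
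\Lambda=\kappa H-\sum_i\sum_{\sigma\in M_i}\sigma E_{i,\sigma}.$$
Then $B_i$ is the class of the proper transform of $L_i$.

We call $\cC$ {\it big\/} if $u\Lambda+c_1B_1+c_2B_2+c_3B_3$ is big for some
rational numbers $u,c_1,c_2,c_3$. Multiplying $\kappa$, the coordinates and
all entries by a common nonzero rational number only rescales $\Lambda$, so
we may clear denominators.

\begin{lem}\label{cremona}
Choose $\sigma_i\in M_i$ for $i=1,2,3$, and suppose that
$\delta=\kappa-\sigma_1-\sigma_2-\sigma_3$ is nonzero. There is a
configuration $\cC'$ whose numbers are obtained from those of $\cC$ by
adding $\delta$ to $\kappa$ and to the three chosen entries, and which has
the same $Y$, $B_i$ and $\Lambda$. In particular $\cC$ is big if and only if
$\cC'$ is.
\end{lem}

\begin{proof}
Since $\delta\ne0$, the points $P_i\in L_i$ with coordinates $\sigma_i$ are
not collinear. Let $E_i$ be the class of the first blow up at $P_i$, and
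apply the quadratic transformation centered at $P_1,P_2,P_3$. It is a local
isomorphism at $O$ and maps each $L_i$ isomorphically to a line. We carry
the coordinates over to the three new concurrent lines.

A general line of the new plane comes from a conic through the $P_i$ which
misses $O$. Choose homogeneous coordinates $(X_1:X_2:W)$ with $O=(0:0:1)$,
and write the conic as $W^2+\ell W+g=0$ with $\ell,g\in\CC[X_1,X_2]$. On
each $L_i\setminus\{O\}$ the midpoint of the two points of the conic lies on
the line $2W+\ell=0$. Hence the six coordinates add up to $2\kappa$, and the
three residual ones add up to $2\kappa-\sum\sigma_i=\kappa+\delta$.

For $\{i,j,k\}=\{1,2,3\}$, the contracted line $P_jP_k$ meets $L_i$
transversally at the point with coordinate
$\kappa-\sigma_j-\sigma_k=\sigma_i+\delta$. All other blow ups defining $Y$
have their centers on the proper transforms of the $L_i$. So $Y=Y(\cC')$,
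with the same curves $B_i$. The new basis has $H'=2H-E_1-E_2-E_3$ and
$E_i'=H-E_j-E_k$, the other exceptional classes being unchanged. Finally,
$$\kappa H-\sum\sigma_iE_i=(\kappa+\delta)H'-\sum(\sigma_i+\delta)E_i',$$
so $\Lambda$ is unchanged too.
\end{proof}

\begin{lem}\label{tests}
Let $\cC$ be a configuration. Let $s_i$ be the least entry of $M_i$, and let
$r_i$ be the number of times it occurs.
\begin{description}
\item[(a)] If $\sum1/|M_i|>1$, then $\cC$ is big.
\item[(b)] If $\sum s_i>\kappa$, or if $\sum s_i=\kappa$ and $\sum1/r_i>1$,
then $\cC$ is big.
\item[(c)] Suppose there are nonempty submultisets $M_i'\subset M_i$ with
$\sum1/|M_i'|=1$ whose arithmetic means add up to $\kappa$. Then $\cC$ is
not big.
\end{description}
\end{lem}

\begin{proof}
(a) Put $\nu=\sum1/|M_i|$. The class $\sum B_i/|M_i|$ is effective and has
self-intersection $\nu^2-\nu>0$, so it is big.

(b) Consider
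$$\Delta=-\Lambda+\sum s_iB_i
=\Big(\sum s_i-\kappa\Big)H+\sum_i\sum_{\sigma\in M_i}(\sigma-s_i)E_{i,\sigma}.$$
This is big if $\sum s_i>\kappa$. In the second case, let $Y_0$ be the
surface obtained by keeping only the least entries of each $M_i$, let
$B_i^0$ be its three distinguished curves, and let $P$ be the pullback to
$Y$ of $\sum B_i^0/r_i$. By the proof of (a), $P$ is big. Hence so is
$$\Delta+\varepsilon\sum B_i/r_i
=\varepsilon P+\sum_i\sum_{\sigma>s_i}(\sigma-s_i-\varepsilon/r_i)E_{i,\sigma}$$
for small $\varepsilon>0$.

(c) Let $Y'$, $B_i'$ and $\Lambda'$ be defined using the $M_i'$. The
birational morphism $Y\to Y'$ pushes $B_i$ and $\Lambda$ forward to $B_i'$
and $\Lambda'$, and it pushes big classes to big classes. The effective
class
$$P=\sum_iB_i'/|M_i'|=H-\sum_i\frac1{|M_i'|}\sum_{\sigma\in M_i'}E_{i,\sigma}$$
satisfies $P\cdot B_i'=0$ for each $i$, so it is nef. The hypothesis on the
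means says that $P\cdot\Lambda'=0$. A big class meets every nonzero nef
class positively, so no combination of $\Lambda'$ and the $B_i'$ is big.
\end{proof}

\section{Main Results}\label{results}

Let $\Gm$ act by scaling on $\mathbf A^2$, with coordinates $X_1,X_2$. Put
$X_3=-X_1-X_2$ and $U=\{X_1X_2X_3\ne0\}$. Reading indices modulo 3, set
$$y_i=X_i/X_{i+1},\qquad t_i=X_{i+1}.$$
We call a smooth projective equivariant compactification $S$ of $U$
{\it admissible\/} if each component $D$ of $S\setminus U$ either is fixed
pointwise or satisfies $\ord_Dy_i>0$ for some $i$, and if each $i$ occurs.
In the second case we say that $D$ {\it lies over\/} $i$, and we put
$$m_D=\ord_Dy_i,\qquad\sigma_D=-(\ord_Dt_i)/m_D.$$
Let $M_i(S)$ be the multiset formed by the $\sigma_D\x{m_D}$ for all $D$
lying over $i$.

\begin{prop}\label{reduction}
Let $S$ be admissible. There is a configuration
$$\cC(S)=(1\mid M_1(S)\mid M_2(S)\mid M_3(S))$$
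such that $T_S$ is big if and only if $\cC(S)$ is big.
\end{prop}

\begin{proof}
We regard vector fields as functions on the cotangent bundle. Write
$p_j=\partial/\partial X_j$ for $j=1,2$, and put
$$\mu=X_1p_1+X_2p_2,\qquad W=X_1X_2(p_1-p_2)/\mu.$$
The field $\mu$ generates the action, so it lies in $R(S)_1$. Let $A$ be the
degree 0 part of $R(S)[\mu^{-1}]$. Then $R(S)[\mu^{-1}]=A[\mu,\mu^{-1}]$, so
$T_S$ is big if and only if $\trdeg A=3$. The fields $\mu$ and $\mu W$ form
a frame on $U$, their determinant being $X_1X_2X_3$. Therefore
$$A\subset\CC[X_1,X_2,W,(X_1X_2X_3)^{-1}].$$
The $\Gm$-action grades both rings by {\it weight}, with $X_1$, $X_2$ and
$W$ of weight 1.

Let $\Pi$ be the plane with homogeneous coordinates $(X_1:X_2:W)$, and let
$L_i=\{X_i=0\}$. Put $\eta_i=(y_i\,\partial/\partial y_i)/\mu$, the partial
derivative being taken in the coordinates $(y_i,t_i)$. The numerators are
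$X_1p_1$, $X_2(p_2-p_1)$ and $-X_3p_2$, which gives
$$\eta_1=-\frac{X_1+W}{X_3},\qquad\eta_2=-\frac W{X_1},\qquad
\eta_3=\frac{X_2-W}{X_2}.$$
Thus $(y_i,\eta_i)$ are coordinates on $\Pi$ along $L_i\setminus\{O\}$, and
we take $\eta_i$ as the affine coordinate on that line. The line
$W=\alpha X_2-\beta X_1$ meets the $L_i$ at the points with coordinates
$\alpha$, $\beta$ and $1-\alpha-\beta$. This defines $\cC(S)$, with
$\kappa=1$.

Next we describe $A$. We write $\ord_D$ also for the order along the divisor
of $T^*S$ over $D$. Suppose $D$ lies over $i$. We drop the index from
$y_i$, $t_i$ and $\eta_i$, and put $m=m_D$, $a=\ord_Dt$ and $\sigma=-a/m$.
Since $D$ is invariant,
$$\ord_D\Big(\sum_kt^k\phi_k(y)\Big)=\min_k\big(ka+m\ord_0\phi_k\big).$$
It follows that $\gcd(m,a)=1$, that $\sigma$ determines $D$ among the curves
over $i$, and that $z=t^m/y^a$ restricts to a nonconstant function on $D$.
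Choose a Laurent monomial $\pi$ in $y$ and $t$ with $\ord_D\pi=1$. Then
$(\pi,z)$ are local coordinates at a general point of $D$.

Since $\mu(z)=mz$, the fields $\mu$ and $\partial/\partial\pi$ form a frame
at such a point; in particular $\ord_D\mu=0$. Evaluating on $\pi$ and $z$
shows that
$\pi\,\partial/\partial\pi=my\,\partial/\partial y+at\,\partial/\partial t$,
that is,
$$m(\eta-\sigma)=\pi\cdot\frac{\partial/\partial\pi}{\mu}.$$
So $\ord_D(\eta-\sigma)=1$, and $(\eta-\sigma)^m/y$ restricts to a
nonconstant function on the divisor over $D$. Consequently $\ord_D$ induces
on $\CC(\Pi)=\CC(y,\eta)$ the monomial valuation $w_m$, where $w_j$ gives
$y$ the value $j$ and $\eta-\sigma$ the value 1.

If instead $D$ is fixed pointwise, then $\ord_D\mu>0$, so any pole along $D$
is removed by a power of $\mu$. Hence $A$ consists of those elements of
$\CC[X_1,X_2,W,(X_1X_2X_3)^{-1}]$ which have nonnegative order along every
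$D$ lying over some $i$.

Now let $u$ be an integer such that all $u\sigma_D$ are integers. Write an
element of weight $u$ as
$$g=F/(X_1^{c_1}X_2^{c_2}X_3^{c_3}),$$
with $F\in\CC[X_1,X_2,W]$ a form of degree $n=u+c_1+c_2+c_3$. For $D$ as
above, $\ord_Dg=ua-mc_i+w_m(F/t^n)$. So the condition imposed by $D$ is
$$w_m(F/t^n)\ge m(c_i+u\sigma).\eqno(*)$$
The $j$th exceptional curve of $Y=Y(\cC(S))$ over the point $\sigma\in L_i$
has valuation $w_j$, and it occurs with coefficient $j$ in the sum of the
$m$ classes $E_{i,\sigma}$. Since $w_j\ge(j/m)w_m$ on regular functions for
$j\le m$, condition $(*)$ says exactly that the pullback of $\{F=0\}$ is at
least $c_i+u\sigma$ times this sum. Thus
$$g\in A\iff F\in H^0(Y,\,u\Lambda+c_1B_1+c_2B_2+c_3B_3).\eqno(**)$$

Suppose $\cC(S)$ is big. As bigness is an open condition, there is a big
class $u\Lambda+\sum c_iB_i$ with $u\ne0$. Applying $(**)$ to a large and
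divisible multiple, we see that the fraction field of $A$ contains
$\CC(\Pi)$ and an element of nonzero weight. Hence $\trdeg A=3$.

Conversely, suppose $\trdeg A=3$. The ratios of elements of $A$ of equal
weight then form a field of transcendence degree 2. Taking a common
denominator, we find $g_0,g_1,g_2\in A$ of one weight $u$ with $g_1/g_0$ and
$g_2/g_0$ algebraically independent. After replacing them by a common power,
we may assume that all $u\sigma_D$ are integers. Writing the three elements
with the same $c_i$, we conclude from $(**)$ that $u\Lambda+\sum c_iB_i$ is
big.
\end{proof}

We now construct the surfaces to which this will be applied.

\begin{example}\label{surfaces}
Compactify $\mathbf A^2$ to $\PP^2$. Let $q$ be the origin, $\Sigma$ the
line at infinity, and $G_i$ the closure of $\{X_i=0\}$. We keep the same
names for transforms and images. Given positive integers $k_i$, blow up
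$G_i\cap\Sigma$, and then $k_i-1$ more times the point over it on $G_i$.
Call the result $Z(k_1,k_2,k_3)$.

The exceptional curves form chains $C_{i,1},\dots,C_{i,k_i}$ from $\Sigma$
to $G_i$, with
$$\Sigma^2=-2,\qquad C_{i,j}^2=-2\ \ (j<k_i),\qquad C_{i,k_i}^2=-1,\qquad
G_i^2=1-k_i.$$
Along $C_{i,j}$ the functions $y_i$ and $t_i$ have orders $j$ and $-1$, and
along $G_i$ they have orders $1$ and $0$. The curve $\Sigma$ is fixed
pointwise. So the surface is admissible, and $M_i$ consists of $0$ together
with $\lk{k_i}$, where
$$\lk k=1,\ (1/2)\x2,\ (1/3)\x3,\ \dots,\ (1/k)\x k.$$
We use four admissible modifications.
\begin{itemize}
\item $Z'(k_2,k_3)$ is obtained by contracting the $(-1)$-curve $G_1$ on
$Z(2,k_2,k_3)$. This deletes $0$ from $M_1$.
\item $Z''(k)$ is obtained by contracting the $(-1)$-curve $G_2$ on
$Z'(3,k)$. This deletes $0$ from $M_2$.
\item $Z^+(k_1,k_2,k_3)$ is the blow up of $Z(k_1,k_2,k_3)$ at $q$. The
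exceptional curve $Q$ is fixed pointwise, so the $M_i$ are unchanged.
\item $Z^{++}(k_1,k_2,k_3)$ is the further blow up at $Q\cap G_1$. This adds
$-1$ to $M_1$.
\end{itemize}
The cases we need are the following.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|l|l|l|l}
 &S&d&\hbox{type}&M_1&M_2&M_3\\ \hline
1&Z^{++}(1,1,2)&3&2A_2+A_1&-1,0,1&0,1&0,\lk2\\
2&Z^+(1,2,2)&3&A_3+2A_1&0,1&0,\lk2&0,\lk2\\
3&Z(1,2,3)&3&A_4+A_1&0,1&0,\lk2&0,\lk3\\
4&Z'(2,3)&3&D_5&\lk2&0,\lk2&0,\lk3\\
5&Z''(3)&3&E_6&\lk2&\lk3&0,\lk3\\
6&Z''(4)&2&E_7&\lk2&\lk3&0,\lk4\\ \hline
7&Z^{++}(1,2,2)&2&2A_3+A_1&-1,0,1&0,\lk2&0,\lk2\\
8&Z(1,3,3)&2&A_5+A_2&0,1&0,\lk3&0,\lk3\\
9&Z'(2,4)&2&D_6+A_1&\lk2&0,\lk2&0,\lk4\\
10&Z'(3,3)&2&E_6&\lk2&0,\lk3&0,\lk3\\
11&Z'(3,4)&1&E_7+A_1&\lk2&0,\lk3&0,\lk4\\
12&Z''(5)&1&E_8&\lk2&\lk3&0,\lk5
\end{array}$$
Each is a weak del Pezzo surface. Indeed, the cubic $G_1+G_2+G_3$ gives an
effective anticanonical divisor supported on $S\setminus U$. Every component
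of $S\setminus U$ is smooth and rational of self-intersection at least $-2$,
except for $G_3\subset Z''(k)$, which is anticanonical with $G_3^2=6-k>0$.
So $-K_S$ is nef, and $K_S^2=d>0$. Negative curves are invariant and do not
move, so they lie in $S\setminus U$, and the type can be read off from the
self-intersections above.
\end{example}

\begin{prop}\label{multiplicative}
The tangent bundle is big for surfaces 1--6 of Example \ref{surfaces}, and
it is not big for surfaces 7--12.
\end{prop}

\begin{proof}
By Proposition \ref{reduction} we may work with the configurations, which
have $\kappa=1$. For surface 1 we use Lemma \ref{tests}(a), as
$1/3+1/2+1/4>1$.

For surfaces 2, 3, 4, 6 and 9 we clear denominators and repeatedly apply
Lemma \ref{cremona} to the three least entries. The steps are shown in the
appendix, and they end at
$$\begin{array}{ll}
2:&(4\mid2\x2\mid1\x2,2\x2\mid1\x2,2\x2),\\
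3:&(18\mid9\x2\mid6\x4\mid3\x2,4\x3,6\x2),\\
4:&(12\mid6\x3\mid4\x3,6\mid3\x6,6),\\
6:&(18\mid9\x2,12\mid6\x5,12\mid3\x2,4\x6,6\x2,12),\\
9:&(21\mid9,12\x2\mid6\x2,9,12\mid3\x3,4\x3,6\x4,12).
\end{array}$$
For surface 4 we have $\sum s_i=13>12$. For surfaces 2, 3 and 6 we have
$\sum s_i=\kappa$, with $(r_1,r_2,r_3)$ equal to $(2,2,2)$, $(2,4,2)$ and
$(2,5,2)$. These four are big by Lemma \ref{tests}(b). Surface 6 is a blow
up of surface 5, so Lemma \ref{transfer}(a) handles the latter.

For the rest we apply Lemma \ref{tests}(c) with the following submultisets,
taken from the final configuration in the case of surface 9.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|l}
 &M_1'&M_2'&M_3'&\hbox{sum of means}\\ \hline
7&-1,1&0,(\frac12)\x2,1&0,(\frac12)\x2,1&0+\frac12+\frac12=1\\
8&0,1&0,(\frac13)\x3&0,(\frac13)\x3&\frac12+\frac14+\frac14=1\\
9&9,12\x2&6\x2,9&3\x3&11+7+3=21\\
10,\,11&(\frac12)\x2&0,(\frac13)\x3&0,(\frac13)\x3&\frac12+\frac14+\frac14=1\\
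12&(\frac12)\x2&(\frac13)\x3&0,(\frac15)\x5&\frac12+\frac13+\frac16=1
\end{array}$$
The sizes are $(2,4,4)$, $(3,3,3)$ or $(2,3,6)$, so their reciprocals add up
to 1 in each row.
\end{proof}

Two surfaces remain which we treat with the additive group.

\begin{prop}\label{additive}
If $S$ has degree 3 and type $A_5$, or degree 2 and type $A_7$, then $T_S$
is not big.
\end{prop}

\begin{proof}
In coordinates $(a:b:c:w)$, consider the surfaces
$$\begin{array}{lll}
\hbox{(I)}&bc^2=abw+b^3+a^3&\hbox{in }\PP^3,\\
\hbox{(II)}&bc^2=abw+b^2+a^4&\hbox{in }\PP(1,2,1,1).
\end{array}$$
Each is singular only at $(0:0:0:1)$, where it has a point of type $A_5$ or
$A_7$ respectively. By Lemma \ref{facts}(a,b), $S$ is the minimal resolution
of one of them. The group $\Ga$ acts by
$$(c,w)\mapsto(c+\lambda a,\ w+2\lambda c+\lambda^2a),$$
and the action lifts to $S$. On $R(S)$ it is given by a locally nilpotent
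derivation, so $\trdeg R(S)\le1+\trdeg R(S)^{\Ga}$. It therefore suffices to
prove that $\trdeg R(S)^{\Ga}\le2$.

Put $x=b/a$ in case (I) and $x=b/a^2$ in case (II), and put $y=c/a$. Then
$(x,y)$ identifies $\{a\ne0\}$ with $\CC^*\times\CC$, and the action is
generated by $\mu=\partial/\partial y$. Let $\xi=(\partial/\partial x)/\mu$.
An invariant tensor of degree $m$ has the form $F=\mu^mf(x,\xi)$ with
$f\in\CC[x,x^{-1},\xi]$. Define $h\in\CC[x,x^{-1},\xi]$ by
$$\hbox{(I)}\quad\xi^2=1+\frac h{x^2}+\frac1{4x^3},\qquad\qquad
\hbox{(II)}\quad\xi^2=\frac1{4x}+\frac h{x^2}+\frac1{4x^3}.$$
We claim that $f$ is bounded at every place at infinity of every level curve
$\Gamma\subset\CC^*\times\CC$ of $h$.

These places lie over $x=0$ and $x=\infty$. There is a local parameter
$\tau$ with $x=\tau^2$ over 0, and over $\infty$ with $x=\tau^{-1}$ in case
(I) and $x=\tau^{-2}$ in case (II). In each instance the equation of
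$\Gamma$ gives
$$\xi\,dx=\big(\varepsilon\tau^{-2}+O(1)\big)\,d\tau
\qquad\hbox{for some }\varepsilon=\pm1.$$

The curve $E=\{w=0\}$ is smooth and misses the singular point. On it
$y^2=x^2+x^{-1}$ in case (I), and $y^2=x+x^{-1}$ in case (II). So there is
an arc $\gamma(\tau)$ in $E$ with the same $x(\tau)$ and with
$y=\varepsilon\tau^{-1}+O(1)$. At $\gamma(0)$ we have $a=0$ and $c\ne0$. The
function $a/c=1/y$ has a simple zero along $\gamma$, so $\gamma'(0)\ne0$.
Moreover $\mu(w/c)=2-aw/c^2$ equals 2 at $\gamma(0)$, so $\mu$ is transverse
to $E$ there. Thus $\mu$ and $\gamma'(\tau)$ form a frame along $\gamma$ for
small $\tau$, including $\tau=0$.

For $\tau\ne0$ let $\omega(\tau)$ be the covector $dy+\xi(\tau)\,dx$ at
$\gamma(\tau)$. It takes the value 1 on $\mu$. Its value on $\gamma'(\tau)$
is bounded, since the polar parts of $dy$ and $\xi\,dx$ cancel. Hence
$\omega(\tau)$ has a limit in $T^*S$ as $\tau\to0$, and
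$f(x(\tau),\xi(\tau))=F(\omega(\tau))$ is bounded. This proves the claim.

It follows that $f$ is constant on each component of each level curve of
$h$, so $f$ is algebraic over $\CC(h)$. Thus $R(S)^{\Ga}$ is algebraic over
$\CC(\mu,h)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Degree 3.} Theorem \ref{kkl}(b,c) covers $N(S)\le4$ and $N(S)=6$. If
$N(S)=5$, then by Lemma \ref{facts}(a) either $S$ has type $A_5$ or it is
one of surfaces 1--4. Propositions \ref{additive} and \ref{multiplicative}
give the result.

\medskip\noindent
{\it Blow ups of $Z''(3)$ and $Z''(4)$.} Let $k$ be 3 or 4, and let
$p\in Z''(k)$ lie on no $(-2)$-curve. Then $p$ lies in $U$ or on one of
$C_{1,2}$, $C_{2,3}$, $C_{3,k}$, $G_3$. As $\lambda\to0$, points of these
curves move along their chains away from $\Sigma$. Since $G_1$ and $G_2$
have been contracted to $q$, the limit of $\lambda\cdot p$ is
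$C_{3,k}\cap G_3$ if $p\in C_{3,k}$, and it is $q$ otherwise. The blow ups
at these two points are $Z''(k+1)$ and $Z'(3,k)$. Surfaces 10, 11 and 12 do
not have big tangent bundle, so Lemma \ref{transfer}(b) gives:
$$\hbox{if the blow up of $Z''(k)$ at $p$ has big tangent bundle, then $k=3$
and $p\in C_{3,3}$.}\eqno(\dagger)$$
In that case $C_{3,3}$ becomes a seventh $(-2)$-curve.

\medskip\noindent
{\it Degree 2.} The surface of type $E_7$ is surface 6, so its tangent
bundle is big. Conversely, assume $T_S$ is big. Then $N(S)\ge6$ by Theorem
\ref{kkl}(b). By Lemma \ref{transfer}(a), contracting any $(-1)$-curve gives
one of the seven surfaces of Theorem \ref{main}(a).

Let $B$ be the branch quartic, and suppose a line $\ell$ contains $j\ge2$
singular points of $B$. Either $\ell\subset B$, or $j=2$ and $B$ cuts out
twice a divisor on $\ell$. In both cases the double plane contains a curve
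mapping isomorphically onto $\ell$. Its proper transform has anticanonical
degree 1, so it is a $(-1)$-curve by adjunction and the Hodge index theorem.
It meets at least $j$ of the $(-2)$-curves, whence $N(S)-j\ge5$. This
excludes every disconnected type with $N(S)=6$. It also excludes $D_4+3A_1$,
for which $B$ consists of three concurrent lines and a fourth line
containing three nodes.

If $N(S)=6$, the type is therefore $A_6$, $D_6$ or $E_6$. By Lemma
\ref{facts}(d), the Picard lattice has an orthogonal basis
$l,e_1,\dots,e_7$, with $l^2=1$, $e_i^2=-1$ and $K_S=-3l+\sum e_i$, in which
the $(-2)$-curves are as follows. Here $\alpha_0=l-e_1-e_2-e_3$ and
$\alpha_i=e_i-e_{i+1}$ for $i\ge1$.
$$\begin{array}{c|l|c|c}
\hbox{type}&(-2)\hbox{-curves}&e&\hbox{type after contracting }e\\ \hline
A_6&\alpha_1,\dots,\alpha_6&e_7&A_5\\
D_6&\alpha_0,\alpha_2,\dots,\alpha_6&e_1&A_5\\
E_6&\alpha_0,\alpha_1,\dots,\alpha_5&e_7&E_6
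\end{array}$$
In each row $e$ is a $(-1)$-curve by Lemma \ref{facts}(c). The first two
rows are excluded by Proposition \ref{additive}. In the third, $S$ is a blow
up of $Z''(3)$ having only six $(-2)$-curves, which contradicts $(\dagger)$.

So $N(S)=7$. Of the types in Lemma \ref{facts}(b), we have excluded
$D_4+3A_1$. Proposition \ref{additive} excludes $A_7$, and Proposition
\ref{multiplicative} excludes $2A_3+A_1$, $A_5+A_2$ and $D_6+A_1$. Only
$E_7$ is left.

\medskip\noindent
{\it Degree 1.} Suppose $T_S$ is big, and contract a $(-1)$-curve. By Lemma
\ref{transfer}(a) and the degree 2 case, $S$ is the blow up of $Z''(4)$ at a
point lying on no $(-2)$-curve. This contradicts $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nefcor}]
If $K_S^2>0$, then $S$ is a weak del Pezzo surface, and Theorems \ref{main}
and \ref{kkl}(a) apply. We must show that $T_S$ is not big when $K_S^2=0$.

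If $S$ is rational, it contains a $(-1)$-curve, whose contraction is a weak
del Pezzo surface of degree 1. So we conclude by Theorem \ref{main} and
Lemma \ref{transfer}(a).

If $S$ is birationally ruled over a curve of genus $g\ge1$, then
$K_S^2\le8(1-g)$, with equality only for $\PP^1$-bundles. Hence $g=1$ and
$S=\PP(V)$. The bundle $V$ is semistable because $-K_S$ is nef, so $T_S$ is
not big by \cite{Ki}.

Otherwise $S$ is not uniruled, so $\Omega_S$ is nef on a general curve in a
sufficiently ample linear system \cite{Mi}. Then $\Sym^mT_S\otimes L^{-1}$
has no nonzero section for $L$ ample and $m\ge0$, and $T_S$ is not big by
Kodaira's lemma.
\end{proof}

\section*{Appendix: The Quadratic Transformations in Detail}

Each table starts with the configuration of Example \ref{surfaces},
multiplied by the first value of $\kappa$ shown. In each row, $\delta$ is
$\kappa$ minus the sum of the three least entries. The next row is obtained
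by adding $\delta$ to $\kappa$ and to one least entry of each $M_i$, as in
Lemma \ref{cremona}.

\medskip\noindent Surface 2, of type $A_3+2A_1$:
$$\begin{array}{c|l|l|l|r}
\kappa&M_1&M_2&M_3&\delta\\ \hline
2&0,2&0,1\x2,2&0,1\x2,2&2\\
4&2\x2&1\x2,2\x2&1\x2,2\x2&0
\end{array}$$

\noindent Surface 3, of type $A_4+A_1$:
$$\begin{array}{c|l|l|l|r}
\kappa&M_1&M_2&M_3&\delta\\ \hline
6&0,6&0,3\x2,6&0,2\x3,3\x2,6&6\\
12&6\x2&3\x2,6\x2&2\x3,3\x2,6\x2&1\\
13&6,7&3,4,6\x2&2\x2,3\x3,6\x2&2\\
15&7,8&4,5,6\x2&2,3\x3,4,6\x2&2\\
17&8,9&5,6\x3&3\x3,4\x2,6\x2&1\\
18&9\x2&6\x4&3\x2,4\x3,6\x2&0
\end{array}$$

\noindent Surface 4, of type $D_5$:
$$\begin{array}{c|l|l|l|r}
\kappa&M_1&M_2&M_3&\delta\\ \hline
6&3\x2,6&0,3\x2,6&0,2\x3,3\x2,6&3\\
9&3,6\x2&3\x3,6&2\x3,3\x3,6&1\\
10&4,6\x2&3\x2,4,6&2\x2,3\x4,6&1\\
11&5,6\x2&3,4\x2,6&2,3\x5,6&1\\
12&6\x3&4\x3,6&3\x6,6&-1
\end{array}$$

\noindent Surface 6, of type $E_7$:
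$$\begin{array}{c|l|l|l|r}
\kappa&M_1&M_2&M_3&\delta\\ \hline
12&6\x2,12&4\x3,6\x2,12&0,3\x4,4\x3,6\x2,12&2\\
14&6,8,12&4\x2,6\x3,12&2,3\x4,4\x3,6\x2,12&2\\
16&8\x2,12&4,6\x4,12&3\x4,4\x4,6\x2,12&1\\
17&8,9,12&5,6\x4,12&3\x3,4\x5,6\x2,12&1\\
18&9\x2,12&6\x5,12&3\x2,4\x6,6\x2,12&0
\end{array}$$

\noindent Surface 9, of type $D_6+A_1$, where we stop once Lemma
\ref{tests}(c) applies:
$$\begin{array}{c|l|l|l|r}
\kappa&M_1&M_2&M_3&\delta\\ \hline
12&6\x2,12&0,6\x2,12&0,3\x4,4\x3,6\x2,12&6\\
18&6,12\x2&6\x3,12&3\x4,4\x3,6\x3,12&3\\
21&9,12\x2&6\x2,9,12&3\x3,4\x3,6\x4,12&3
\end{array}$$

\end{document}
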